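# Lyapunov decay of the fidelity amplitude and its finite-size correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the average fidelity amplitude of baker and cat maps, in the dephasing representation, when the perturbation assigns independent random phases to the cells of a fine partition. Let $N$ be the dimension of the transfer matrix. We prove that the amplitude decays at half the Lyapunov exponent for all times $o(\sqrt N)$. With probability tending to one, its ultimate decay rate is strictly smaller, by an amount of exact order $\sqrt{\log N/N}$. Larger deviations of the rate have a Gaussian tail, whose constant we determine.

## I. INTRODUCTION

The stability of quantum motion can be probed by evolving a state forward with one Hamiltonian and backward with a slightly different one [1]. The resulting overlap,
$$\langle\psi|e^{iH_\varepsilon t/\hbar}e^{-iH_0t/\hbar}|\psi\rangle ,$$
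is the fidelity amplitude (FA), and its squared modulus is the Loschmidt echo. In chaotic systems a strong perturbation is expected to produce a decay governed by the classical Lyapunov exponent $\lambda$ [2].

García-Mata, Vallejos and Wisniacki [3] studied the FA averaged over initial states, using the dephasing representation (DR) [4]. For baker maps with a random perturbation they reduced it to the powers of an $N\times N$ transfer matrix $M$. They inferred the decay rate $\lambda/2$ from numerical evidence that the spectral radius $\rho$ of $M$ tends to one. Following [5], they suggested that this convergence might be as slow as $N^{-1/3}$. They left open the case of cat maps, whose symbolic sequences have unequal weights.

An equivalent ensemble, on the binary de Bruijn graph, was used by Gutkin and Osipov [6] to count clusters of periodic orbits. They conjectured, on numerical grounds, a universal spectral edge of width $N^{-1/2}$. Rigorous work on smooth perturbations [7] concerns a different limit, that of large perturbation strength. For dense matrices with independent entries it is known that $\rho-1\sim\sqrt{\log N/4N}$ [8]. For a bounded number of entries per row, the results we know concern random graphs and the limiting position of the edge [9]. Here the graph is fixed and has short cycles.

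We prove the Lyapunov decay predicted in [3], for both baker and cat maps, and find the exact order of its correction. This order is $\sqrt{\log N/N}$, which rules out the $N^{-1/3}$ law for this ensemble.

Several ideas are borrowed. Pairing orbits at encounters goes back to Sieber and Richter [10]. Bounding $\rho$ by norms of powers is classical, and our removal of exceptional paths is modelled on Bordenave's tangle-free decomposition [11]. The second moment of the characteristic polynomial is used as in [12].

Section II defines the model and states the results. Section III contains the combinatorial estimate on which they rest. Sections IV and V bound the leading eigenvalue from above and from below. Section VI returns to the FA, and Sec. VII concludes.

## II. DEPHASING REPRESENTATION AND RANDOM TRANSFER MATRICES

For a map $T$ and a perturbation $\varepsilon V$, the DR expression for the average FA is
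$$O(n)=\int dx\,\exp\Big[\frac{i\varepsilon}{\hbar}\sum_{t=0}^{n-1}V(T^tx)\Big].$$

We describe $T$ symbolically. Let $A$ be a primitive matrix of nonnegative integers, with Perron eigenvalue $B=e^\lambda>1$ and positive left and right eigenvectors satisfying $l\cdot r=1$. The symbols are the edges of the graph with adjacency matrix $A$, and words are paths in that graph. A word $\omega$ of length $n$ leading from $a$ to $b$ labels a region of area
$$\pi(\omega)=l_a r_b B^{-n}.$$
The $B$-adic baker map is the case $A=(B)$. A cat map takes this form once a Markov partition is chosen [13].

Call the words of length $\ell$ *windows*. There are $N\asymp B^\ell$ of them. They are the vertices of a directed graph whose edges $e$ are the words of length $\ell+1$, each leading from its first window to its last. As in [3], the phase $\varepsilon V/\hbar$ takes a constant value $\theta_e$ on the cell labelled by $e$. The $\theta_e$ are independent and uniform on $[0,2\pi)$. The transfer matrix has entry $B^{-1/2}e^{i\theta_e}$ on the edge $e$ and zeros elsewhere. Then
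$$O(n)=B^{-n/2}\,\mathbf a^{T}M^n\mathbf b .\tag{1}$$
For a window $v$ leading from $a$ to $b$ we have set $\mathbf a_v=l_aB^{-\ell}$ and $\mathbf b_v=r_b$. Thus the unequal weights enter only through these two positive vectors.

Define
$$q_n=\sum_{|\omega|=n}\pi(\omega)^2,\qquad \sigma=q_\ell-q_{\ell+1},\qquad \Delta=\sqrt{\tfrac12\sigma\log N}.$$
The number $\sigma$ is the probability that two independent trajectories share a window and separate at the next step. By the Perron–Frobenius theorem $B^nq_n$ has a positive limit, so $\sigma\asymp1/N$. For baker maps, $\sigma=(1-1/B)/N$.

We shall prove the following, with all limits in (b)–(d) taken as $\ell\to\infty$.

**(a)** Almost surely,
$$\gamma:=-\limsup_{n\to\infty}\frac1n\log|O(n)|=\frac\lambda2-\log\rho .$$

**(b)** For every $\epsilon>0$, with probability tending to one,
$$\big(\tfrac14-\epsilon\big)\Delta\le\log\rho\le(1+\epsilon)\Delta .$$

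**(c)** There is $a_0>0$ such that, if $x/\sqrt{\log N}\to\infty$ and $x\le N^{a_0}$, then
$$\mathrm{Prob}\big(\log\rho>x\sqrt\sigma\big)=e^{-(2+o(1))x^2}.$$

**(d)** If $1\le n=o(\sqrt N)$, then $O(n)/\sqrt{q_{n+\ell}}$ converges in law to a standard complex Gaussian. In particular, $|O(n)|$ is of order $N^{-1/2}e^{-\lambda n/2}$.

We write $\langle\cdot\rangle$ for the average over phases. The constants $C,c>0$ may change from line to line.

## III. COUNTING ENCOUNTERS

The *type* of a family of walks is the list $(m_e)$ of the numbers of times it traverses each edge. Products of phases belonging to different types are orthogonal. Moments of $M^n$ therefore count pairs of families with the same type.

Let $d_v$ be the number of departures from $v$. A family with given type, starting points and lengths is determined by the order of the exits at each vertex. The number of such families is thus at most
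$$W=\prod_v\frac{d_v!}{\prod_{e\text{ leaving }v}m_e!}.\tag{2}$$
This section bounds $W$ on average.

### A. Random words

Fix an integer $D$ with $\ell^4\le D\le N^\eta$, where $\eta>0$ is small enough, depending on $A$. Put
$$R_0=D^{75},\qquad n_0=D^{77},\qquad \mu_j=\sigma j^2/2 .$$
Let $w=(w_1,\dots,w_k)$, with $k$ fixed, be independent uniformly chosen cyclic words with marked origins. Equivalently, they are closed walks. Their lengths are at least $n_0$, and their total length $j$ satisfies $\mu_j\le D/\ell^2$. In particular $j\le C\sqrt{ND}$. We write $\mathsf P,\mathsf E$ for this randomness, and $v_t$ for the window at positions $t+1,\dots,t+\ell$.

For some $\alpha>0$ we have $(A^g)_{ab}=B^gr_al_b(1+O(B^{-\alpha g}))$. Counting the ways of filling an interval gives two facts.

**(P1)** Given all symbols outside $h$ intervals containing $u$ positions in total, each filling has probability at most $C^hB^{-u}$. This also bounds any event on which those $u$ symbols are prescribed functions of the others.

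**(P2)** Prescribed words $\omega_1,\dots,\omega_s$, on intervals separated by gaps of length at least $\ell$, have probability $(1+O(N^{-\alpha}))^s\prod_i\pi(\omega_i)$. For $s=O(R_0)$ the prefactor is $1+o(1)$.

Put $\ell_1=\lfloor\ell/3\rfloor$, and call the first $\ell-\ell_1$ symbols of a window its *stem*. A walk is *good* if no stem occurs more than $D$ times among the windows from which it departs. This property depends only on the type.

**(P3)** Given the symbols on any fixed set of positions, the probability that some stem occurs more than $D/2$ times disjointly from that set is at most $e^{-cD}$.

Indeed, such a stem has $m=\lceil D/4\ell\rceil$ mutually disjoint occurrences. By (P1) the probability is at most $CN(CjB^{\ell_1-\ell})^m\le CN^{1-m/7}$.

### B. A majorant for $W$

A time is *repeated* if its window also occurs at another time. For a set of repeated times, consider the largest number of its elements whose windows are disjoint. The set is covered by that many intervals of $2\ell$ times each. Let $R$ be this number for the set of all repeated times. We call $w$ *dense* if $R>R_0$.

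Suppose $w$ is not dense. A *site* is the interval $[a,b]$ spanned by a maximal chain of repeated times with successive distances at most $3\ell$. Its *footprint* consists of the positions $a,\dots,b+\ell+1$. There are at most $R_0$ sites, and their footprints have total length at most $7\ell R_0\le D^{76}$. Hence no site closes up around a cycle. Distinct footprints are separated by gaps of length at least $\ell$.

Join two sites when they share a window. A connected component $\mathsf c$ is an *encounter*. It is specified by the positions of its footprints and the symbols on them. Let $R(\mathsf c)$ be the above number for its repeated times.

An encounter is *simple* if it consists of two sites $[a,a+g]$ and $[a',a'+g]$, and its only coincidences are $v_{a+i}=v_{a'+i}$ for $0\le i\le g$. Its two strands then enter by different edges and leave by different edges. We call $w$ *regular* if it is not dense and all its encounters are simple.

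Put $f(\mathsf c)=2$ if $\mathsf c$ is simple, and $f(\mathsf c)=D^{12R(\mathsf c)}$ otherwise. Define
$$\widehat W=\prod_{\mathsf c}f(\mathsf c)\quad(w\text{ not dense}),\qquad \widehat W=D^{12R}\quad(w\text{ dense}).$$

Now take an initial segment of each $w_i$, possibly the whole cycle. Suppose each segment is good, except perhaps for its last step. We claim that this family satisfies
$$W\le\widehat W.\tag{3}$$

Let $U$ be the set of windows visited by the segments. At most $D'=k(D+2)$ of them share a stem. For $s\le\ell_1$, an $s$-step path from $v$ is determined by its endpoint, and the stem of that endpoint can be read from $v$. Hence the number $P_s(v)$ of $s$-step paths in $U$ starting at $v$ is at most $D'^{\lceil s/\ell_1\rceil}$ for every $s$. Put
$$z=(2D')^{-1/\ell_1},\qquad \varphi(v)=\sum_{s\ge0}z^sP_s(v),$$
so that $1\le\varphi\le2\ell_1D'$.

The numbers $p(v\to v')=z\varphi(v')/\varphi(v)$ sum to less than one over the successors $v'\in U$ of $v$. By the multinomial theorem, the factor of $v$ in (2) is at most $\prod_e p(e)^{-m_e}$. Along at most $2\ell$ consecutive steps, the product of the $1/p$ telescopes and is bounded by $2\ell_1D'z^{-2\ell}\le D^{12}$. Apply this to the covering intervals, either of one encounter or of all repeated times. A simple encounter contributes at most 2 to (2), and (3) follows.

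### C. The mean of the majorant

*Dense words.* Take $R$ disjoint repeated windows and discard the at most $3k$ that meet the $2\ell$ positions around an origin. Order the positions by cutting each cycle at its origin. Each remaining window has a copy that is earlier, is later, or straddles an origin. With $r=\lceil R/3\rceil$, we can therefore select $r$ windows whose copies are all earlier or straddling, or all later or straddling. Reading in the appropriate direction, these windows are functions of the other symbols. By (P1), the value $R>R_0$ has probability at most
$$2\binom jr j^r(C/N)^r\le2(CD/r)^r .$$
Since $D^{24R}\le D^{72r}$ and $r\ge D^{75}/3$, summation gives
$$\mathsf E[\widehat W^2;\text{ dense}]\le e^{-D}.\tag{4}$$

*Simple encounters.* Let $p(\mathsf c)$ be the probability that $w$ carries the symbols of $\mathsf c$ on its footprints. For simple encounters with given last times $b,b'$, these events are disjoint. They all imply $v_b=v_{b'}$ and $v_{b+1}\ne v_{b'+1}$. By (P2),
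$$\sum_{\mathsf c\text{ simple}}p(\mathsf c)\le(1+O(N^{-\alpha}))\mu_j=\mu_j+o(1).\tag{5}$$

*Other encounters.* Let $\mathsf c$ be nonsimple, with $\kappa$ sites. Put $d=\max(\kappa-1,\lceil R(\mathsf c)/2\rceil)$, raised to 2 if $\kappa=2$ and this maximum is 1. We show that at most $d$ equalities of windows force $d\ell$ symbols, lying in at most $d$ intervals, to be functions of the others.

For the value $\kappa-1$, take a spanning tree of the sites. Each site other than the root has a window copied from its parent. For the value $\lceil R(\mathsf c)/2\rceil$, order the footprints. Among $R(\mathsf c)$ disjoint repeated windows, at least half have earlier copies or at least half have later ones.

It remains to find $2\ell$ such symbols when there are two sites $I,I'$. There are three cases.

1. Two times in one site, say $I$, have the same window. The later window is determined by earlier symbols, and a window in $I'$ is copied from $I$.
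2. All coincidences link $I$ to $I'$ with the same offset. Since $\mathsf c$ is not simple, there are $s<t<u$ in $I$ with $s,u$ linked and $t$ not linked. Then $u-s>\ell$, as otherwise the windows at $s$ and $u$ would cover the one at $t$. So two disjoint windows are copied from $I'$.
3. Case 1 fails, and two links $(s,s')$, $(u,u')$ with $s<u$ in $I$ have different offsets. If $u-s\ge\ell$, two disjoint windows are copied from $I'$. Otherwise their overlap, of length $\ell-(u-s)$, occurs at two different places in $I'$. The later occurrence is determined by earlier symbols. The union of the two windows in $I$, of length $\ell+u-s$, is then copied from $I'$.

There are at most $(jD^{76})^\kappa$ choices of footprints and $D^{Cd}$ choices of equalities. By (P1), the equalities have probability at most $(C/N)^d$. Moreover $f(\mathsf c)^2\le D^{48d}$ and $\kappa\le d+1$, with $\kappa=1$ when $d=1$. Thus
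$$\sum_{\mathsf c\text{ nonsimple}}p(\mathsf c)f(\mathsf c)^2\le\frac{jD^C}{N}+j\sum_{d\ge2}\Big(\frac{jD^C}{N}\Big)^d\le N^{-1/2}D^{C}.\tag{6}$$

For nondense $w$ and $\nu=1,2$, expand
$$\widehat W^{\nu}=\prod_{\mathsf c}\big[1+(f(\mathsf c)^\nu-1)\big]$$
over subfamilies of its encounters. By (P2), a subfamily occurs with probability at most $(1+o(1))\prod p(\mathsf c)$. The mean is therefore at most $(1+o(1))\exp\sum_{\mathsf c}p(\mathsf c)(f(\mathsf c)^\nu-1)$. With (4)–(6) this gives
$$\mathsf E\,\widehat W\le Ce^{\mu_j},\qquad \mathsf E\,\widehat W^2\le Ce^{3\mu_j}.\tag{7}$$
Singling out one nonsimple encounter and expanding the others gives
$$\mathsf E[\widehat W;\text{ not regular}]\le N^{-1/2}D^Ce^{\mu_j}.\tag{8}$$

## IV. THE LEADING EIGENVALUE: UPPER BOUND

Let $n_1$ be the largest $n$ with $\mu_{2n}\le D/\ell^2$. For $n\le n_1$, let $G_n$ be the part of $M^n$ that comes from good walks. Let $H_n$ be the part from walks that first fail to be good at step $n$. Splitting each walk at its first failure gives
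$$M^n=G_n+\sum_{s=1}^nH_sM^{n-s}.\tag{9}$$

A given $n$-step walk is the initial segment of a random cyclic word of length $n+n_0$ with probability at least $cB^{-n}/N$. Also $\mu_{n+n_0}=\mu_n+o(1)$. In the Hilbert–Schmidt norm, (3) and (7) therefore give
$$\langle\|G_n\|^2\rangle\le\sum_{\text{good walks}}B^{-n}W\le CNe^{\mu_n}.\tag{10}$$
For $H_n$ the cyclic word is not good. By Cauchy–Schwarz and (P3), and because $\mu_n+\log N=o(D)$, there is $c_1>0$ with
$$\langle\|H_n\|^2\rangle\le CN\,(\mathsf E\,\widehat W^2)^{1/2}\,\mathsf P(\text{not good})^{1/2}\le e^{-c_1D}.$$

Let $\Omega$ be the event that $\|G_n\|\le e^{c_1D/8}$ and $\|H_n\|\le e^{-c_1D/3}$ for all $n\le n_1$. By Markov's inequality it has probability at least $1-e^{-cD}$. On $\Omega$, induction in (9) gives $\|M^n\|\le2e^{c_1D/8}$ and
$$\|M^n-G_n\|\le e^{-cD}\qquad(n\le n_1).\tag{11}$$

Now take $D=\lfloor N^\eta\rfloor$, $0<x\le30N^{\eta/3}$ and $n=\lceil2x/\sqrt\sigma\rceil$. If $\Omega$ holds and $\log\rho>x\sqrt\sigma$, then $\|G_n\|\ge\frac12e^{nx\sqrt\sigma}$. Since $\mu_n-2nx\sqrt\sigma=-2x^2+O(\sigma)$, Eq. (10) yields
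$$\mathrm{Prob}\big(\log\rho>x\sqrt\sigma\big)\le CNe^{-2x^2}.\tag{12}$$
This proves the upper bounds in (b) and (c), with $a_0=\eta/3$.

## V. THE LEADING EIGENVALUE: LOWER BOUNDS

### A. Moments of the traces

Put $T_n=\operatorname{tr}G_n$. On $\Omega$ we have $|T_n-\operatorname{tr}M^n|\le1$. A family of $k$ closed walks has at most $j^k$ choices of starting points for a given type. Hence, for $n_0\le n\le n_1$, Eqs. (3) and (7) give
$$\langle|T_n|^2\rangle\le Cne^{\mu_n},\qquad\langle|T_n|^4\rangle\le Cn^2e^{4\mu_n}.\tag{13}$$

For a lower bound we construct partners. A *switching set* consists of $s$ pairs of times $\{t,t'\}$, with all $2s$ times more than $3\ell$ apart, such that $v_t=v_{t'}$ and $v_{t+1}\ne v_{t'+1}$. By (P2), a given separated placement of $s\le R_0$ pairs is a switching set with probability $(1+o(1))\sigma^s$.

Switching means exchanging the continuations at $t$ and $t'$, and it preserves the type. If $w$ is regular, its switching sets correspond to subsets of its encounters. Up to origins and order, they produce each family of closed walks of the same type exactly once.

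Take one cycle of length $n$ and write $\mu=\mu_n$. Let $Z$ count its switching sets with $s\le D/20\ell$ that leave a single cycle. By the Harer–Zagier formula [14], the fraction of the $(2s-1)!!$ pairings of $2s$ points on a circle that leave a single cycle is $1/(s+1)$ for even $s$, and zero for odd $s$. There are $(1-o(1))n^{2s}/(2s)!$ separated sets of $2s$ times. Since $\mu\le D/\ell^2$, the cutoff on $s$ is negligible, and
$$\mathsf EZ=(1+o(1))\sum_{s\text{ even}}\frac{\mu^s}{(s+1)!}=(1+o(1))\frac{\sinh\mu}{\mu}.$$

This mean is unchanged, to leading order, if we keep only good regular words. First, the event that a placement is a switching set involves positions met by at most $5s\ell\le D/4$ stems. By (P3), $w$ is then good with conditional probability $1-o(1)$.

Second, a good word has at most $\widehat W$ switching sets. A simple encounter offers two choices. Any covering interval contains at most one marked time, whose mate can be chosen in at most $D$ ways. So (8) bounds the contribution of good irregular words by $o(\sinh\mu/\mu)$.

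For a regular word, each new cycle visits some window only once and therefore has $n$ distinct origins. Using $\operatorname{tr}A^n\sim B^n$, we conclude that
$$\langle|T_n|^2\rangle\ge(1-o(1))\,n\,\frac{\sinh\mu_n}{\mu_n}.\tag{14}$$
The right side is the expression predicted for the full trace in [6].

### B. The Gaussian tail

Take $D=\lfloor N^\eta\rfloor$, $x$ as in (c), and a small $\epsilon>0$. Put
$$n=\lceil2(1+\epsilon)x/\sqrt\sigma\rceil,\qquad y=n\sqrt\sigma/2,\qquad \xi=\log\rho/\sqrt\sigma .$$
Then $\mu_n=2y^2$ and $\rho^{2n}=e^{4y\xi}$. By (14), $\langle|T_n|^2\rangle\ge e^{2y^2}$.

By (12), (13) and Cauchy–Schwarz, the complement of $\Omega\cap\{\xi\le10y\}$ contributes $o(1)$ to this mean. On $\Omega$ we have $|T_n|\le N\rho^n+1$. Hence
$$\langle e^{4y\xi};\,\xi\le10y\rangle\ge e^{2y^2}/3N^2 .$$

The range $\xi\le0$ contributes at most 1. By (12), a slice $u<\xi\le u+1/y$ with $0\le u\le10y$ contributes at most $CNe^{2y^2-2(u-y)^2}$. There are $O(y^2)$ slices, and $x^2\gg\log N$. Thus all slices with $|u-y|\ge\epsilon x/2$ are negligible together. In the remaining ones $x<\xi\le y+\epsilon x$, so
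$$\mathrm{Prob}(\xi>x)\ge e^{-2y^2-4\epsilon xy}/4N^2 .$$
Letting $\epsilon\to0$ completes the proof of (c).

### C. The traces are typically large

From now on $D=\ell^4$. Fix $0<\beta<1/4$ and put
$$K=\big\lceil\sqrt{2\beta\log N/\sigma}\,\big\rceil,\qquad X=\sum_{K\le n\le K+K/\ell}|T_n|^2 .$$
For $n,m$ in this range, $\mu_n=\beta\log N+O(1)$ and $\mu_{n+m}=4\beta\log N+O(1)$. By (14), $\langle X\rangle\ge K^2N^\beta\ell^{-C}$.

The mean $\langle|T_n|^2|T_m|^2\rangle$ counts, with weight $B^{-n-m}$, pairs $(w_1,w_2)$ and $(w_1',w_2')$ of good closed walks with the same total type. Those in which $w_1'$ has the type of $w_1$ give exactly $\langle|T_n|^2\rangle\langle|T_m|^2\rangle$. The variance of $X$ is the sum of the remaining terms.

A given $(w_1,w_2)$ has at most $CK^2\widehat W$ partners. By (7), the terms with $n=m$ contribute at most $CK^3N^{4\beta}$. By (8), irregular pairs contribute at most $K^4N^{4\beta-1/2}\ell^C$.

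Suppose that $n\ne m$ and $(w_1,w_2)$ is regular. The partner then comes from a switching set, which yields at most $CK^2$ partners. The marked times cut the two cycles into arcs, an unmarked cycle counting as one arc. Since $w_1'$ has length $n$ but not the type of $w_1$, it uses a nonempty proper subset of the arcs of one of the old cycles.

This length constraint is rarely met. Place $s$ pairs of marks uniformly, and condition on their cyclic orders and pairing. This fixes which arcs form each new cycle, while the arc lengths are independent uniform compositions of $n$ and $m$. In a uniform composition of $n$ into $s'$ parts, a given nonempty proper subset of the parts has a prescribed sum with probability at most $(s'-1)/(n-1)$. Hence at most a fraction $Cs/K$ of the placements qualify.

There are at most $((n+m)^2/2)^s/s!$ placements. For each $n\neq m$, the contribution is therefore at most
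$$CK^2\sum_s\frac sK\,\frac{\mu_{n+m}^s}{s!}\le C\ell KN^{4\beta}.$$

Altogether $\operatorname{Var}X\le K^4N^{4\beta-1/2}\ell^C$, which is $o(\langle X\rangle^2)$ because $\beta<1/4$. With probability tending to one, it follows that
$$\sum_{K\le n\le K+K/\ell}\frac{|\operatorname{tr}M^n|^2}{n^2}\ge N^\beta\ell^{-C}.\tag{15}$$

### D. From traces to eigenvalues

The inequality $|\operatorname{tr}M^n|\le N\rho^n$ loses too much to exploit (15). We use instead the polynomial $Y(z)=\det(1-zM)=\sum_{k\le N}y_kz^k$.

Its coefficients are sums over vertex-disjoint unions of cycles, and distinct unions have distinct types. Comparison with the Euler product over all primitive cycles gives, for $0<t<1$,
$$\sum_kt^k\langle|y_k|^2\rangle\le\exp\sum_{n\ge1}\frac{t^n\operatorname{tr}A^n}{nB^n}\le\frac C{1-t}.$$
Taking $t=1-1/N$ yields $\langle|y_k|^2\rangle\le CN$. Thus $|Y|\le N^2$ on the unit disk, with probability tending to one.

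On this event put $\delta=\max(\log\rho,0)$. The function
$$u(z)=2\log N-\log|Y(e^{-\delta}z)|=2\log N+\operatorname{Re}\sum_{n\ge1}a_nz^n,\qquad a_n=\frac{e^{-n\delta}\operatorname{tr}M^n}{n},$$
is nonnegative and harmonic in the open unit disk. It is therefore the Poisson integral of a positive measure, and $|a_n|\le4\log N$. Its mean square on the circle $|z|=e^{-d}$ is
$$S(d)=4\log^2N+\tfrac12\sum_n|a_n|^2e^{-2nd}.$$
For $d\le1$ and $|\theta|\le\pi$, the Poisson kernel at this radius is comparable to $d/(d^2+\theta^2)$. Positivity then gives
$$S(d_1)\le C(d_2/d_1)^2S(d_2)\qquad(0<d_1<d_2\le1).\tag{16}$$

Choose $d_1=1/K$ and $d_2=\ell^2\sqrt\sigma$, so that $d_2/d_1\le\ell^C$. We bound $S(d_2)$ in three ranges.

- The terms $n<n_0$ total at most $\ell^C$, since $|a_n|\le4\log N$ and $n_0$ is a power of $\ell$.
- The terms $n>\sigma^{-1/2}$ total $o(1)$, by the same bound on $a_n$.
- In between, (13) gives $\sum\langle|T_n|^2\rangle/n^2\le C\ell$. By (11) and Markov's inequality, these terms total at most $\ell^2$ with probability tending to one.

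Thus $S(d_1)\le\ell^C$ by (16). On the other hand, (15) gives $S(d_1)\ge N^\beta\ell^{-C}e^{-2\delta K(1+1/\ell)}$. Comparing the two bounds,
$$\delta\ge(1-o(1))\frac{\beta\log N}{2K}=(1-o(1))\frac{\sqrt\beta}{2}\,\Delta .$$
Letting $\beta\to1/4$ proves the lower bound in (b).

## VI. SHORT AND LONG TIMES

We now return to the FA. For long times we must exclude that the leading eigenvalue cancels from (1).

Suppose $\rho>0$, since otherwise both sides of (a) are infinite. Let $\Pi$ be the spectral projector of an eigenvalue of modulus $\rho$. The law of $M$ is invariant under $M\mapsto UMU^{-1}$, with $U$ diagonal and unitary. For fixed $M$, the quantity $\mathbf a^TU\Pi U^{-1}\mathbf b$ is a trigonometric polynomial in the phases of $U$.

This polynomial is not identically zero. An off-diagonal entry of $\Pi$ gives it a nonconstant term. If $\Pi$ is diagonal, its entries are 0 or 1, and the polynomial is a positive constant. So, almost surely, $\mathbf a^T(z-M)^{-1}\mathbf b$ has a pole of modulus $\rho$. Hence $\limsup|\mathbf a^TM^n\mathbf b|^{1/n}=\rho$, which proves (a).

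For short times let $n=o(\sqrt N)$ and write $q=q_{n+\ell}$. By (11), replacing $M^n$ by $G_n$ in (1) changes $O(n)$ by $o(\sqrt q)$ on $\Omega$. Call the modified amplitude $\widetilde O$. Its moments $\langle\widetilde O^{\,k}\,\overline{\widetilde O}{}^{\,k'}\rangle$ vanish for $k\ne k'$. For $k=k'$ we count pairs of $k$-tuples of good walks with the same type.

Words of equal length have comparable areas. The law of a tuple weighted by $\prod_i\pi(\omega_i)^2/q^k$ is therefore comparable to that of the initial segments of $k$ random cyclic words of length $n+n_0$. For these words $\mathsf E\,\widehat W^2\le C$. By (P1), some window repeats in the segments, endpoints included, with probability at most $Cn^2/N=o(1)$. If no window repeats, the partners are exactly the $k!$ reorderings. By (P3), such tuples contribute $(k!+o(1))q^k$.

It remains to bound the tuples with a repetition. The type fixes the multiset of starting windows minus that of terminal windows. If these two multisets have $i$ elements in common, there are at most $k!(kn)^i\widehat W$ partners. This happens with probability at most $CN^{-i}$ by (P1), because each symbol of the $i$ terminal windows is copied from a place $n$ positions earlier in one of the words. By Cauchy–Schwarz, the contribution is at most
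$$Cq^k\sum_{i=1}^k(n/\sqrt N)^i=o(q^k).$$
All moments of $\widetilde O/\sqrt q$ thus converge to those of a standard complex Gaussian, which proves (d).

## VII. CONCLUSIONS

We have proved the Lyapunov decay of the average FA in the random-perturbation limit, for baker maps and cat maps. For times $o(\sqrt N)$ the amplitude is asymptotically Gaussian, of size $N^{-1/2}e^{-\lambda n/2}$. At long times the decay is slower. For the $B$-adic baker map, with probability tending to one,
$$\Big(\frac14-o(1)\Big)\sqrt{\frac{(B-1)\log N}{2BN}}\ \le\ \frac\lambda2-\gamma\ \le\ (1+o(1))\sqrt{\frac{(B-1)\log N}{2BN}} .$$
Larger departures follow the Gaussian law (c). The map enters that law only through the separation probability $\sigma$.

We have not determined the constant between $1/4$ and $1$. The analogy with dense matrices [8] suggests $1/\sqrt2$, but this remains a conjecture. Our results concern the DR, piecewise constant random perturbations, and maps with a uniform expansion rate. They make no claim about the accuracy of the DR for the exact quantum evolution.
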